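# Kac–Moody unitarising measures from a linear stochastic differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness of Baverez's unitarising measures, with both covariance characterisations, at every level $\kappa<-2\check h$. The Sugawara identity shows that any covariant measure is stationary for an explicit diffusion. On the first $N$ Taylor coefficients this diffusion is a linear stochastic differential equation, and it contracts in mean square. This one estimate gives both uniqueness and existence.

## 1. Introduction

### 1.1 Previous work and what is new

The theorem is Theorem 1.1 of Baverez [B1], and we know of no other proof of it. The existence argument in [B1] uses quasi-invariance of Wiener measure on loops, factorisation of Hölder loops, positivity of a Kähler potential, and tightness. The uniqueness argument uses the Kac–Kazhdan theorem, the Goodman–Wallach theorem, and a moment problem.

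Earlier, Pickrell [P1] constructed invariant measures, including line-bundle-valued ones, on completions of loop groups, also starting from Wiener measure. Related uniqueness statements appear as conjectures in [P2].

The proof below needs none of these tools. Its inputs are two residue computations, commutation relations, Itô's formula for finite-dimensional linear equations, and ordinary differential equations. The classical factorisation theorems are used only to define the right action. The proof also identifies the measure as the stationary law of an explicit diffusion.

Two definitions in [B1] need correction before the statement can hold; see §1.4. We prove both parts of the corrected statement for the full range of levels.

Several ideas are borrowed. The level shift in Lemma 1(c) is computed in [B1, §5.1], and [B1] asks whether the Sugawara operators generate Markov processes. Knizhnik–Zamolodchikov equations for one- and two-point functions are derived in [B2]. Our finite-dimensional model is the description of harmonic measure by exponential functionals of Brownian motion [Bo, D].

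### 1.2 Setting

Let $G\subset SU(n_0)$ be compact and connected, with simple Lie algebra $\mathfrak g$ (as is implicit in [B1]). Put $d=\dim\mathfrak g$. Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form on $\mathfrak g_{\mathbb C}$ for which long roots have squared length 2. Write $\dagger$ for the Hermitian adjoint and $|x|^2=\langle x,x^\dagger\rangle$.

The letters $a,b,c$ run over an orthonormal basis of $i\mathfrak g$ and are **summed when repeated**. Thus $[a,[a,x]]=2\check h x$. Fix
$$k>0,\qquad \kappa=-2\check h-k,\qquad \ell=k+\check h .$$

A *loop* is a map holomorphic near the unit circle. A loop in $G_{\mathbb C}$ or $\mathfrak g_{\mathbb C}$ is *real* if it maps the circle into $G$ or $\mathfrak g$. We put $u^\dagger(z)=u(1/\bar z)^\dagger$. A map is *exterior* if it is holomorphic on $\{|z|>r\}\cup\{\infty\}$ for some $r<1$. For a Laurent series $u$, the symbols $u_+$ and $u_{\le0}$ denote its parts of positive and nonpositive degree, and $\operatorname{Res}u$ is its coefficient of $z^{-1}$. Paths of loops are piecewise smooth and live on a fixed annulus.

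Through $\alpha=g^{-1}dg$, we identify the space $\mathcal A$ of holomorphic $\mathfrak g_{\mathbb C}$-valued forms on $\mathbb D$ with the holomorphic maps $g:\mathbb D\to G_{\mathbb C}$ satisfying $g(0)=1$. Those extending past $\overline{\mathbb D}$ form the dense subset $\mathcal A^\omega$. We use the coordinates and functions
$$\beta=zg'g^{-1}=\sum_{n\ge1}\beta_nz^n,\qquad \theta_u=\operatorname{Res}\langle u,g'g^{-1}\rangle,\qquad \alpha_u=\operatorname{Res}\langle u,g^{-1}g'\rangle .$$

**The left action.** For a real loop $\chi$, put $\chi\cdot g=\chi gh^{-1}$, where $h$ is exterior and is chosen so that the product lies in $\mathcal A$. By Liouville's theorem, $h$ is unique if it exists. The generators of this action are
$$V_ug=g\,(g^{-1}ug)_+=ug-g\,(g^{-1}ug)_{\le0}. \tag{1}$$

The Kähler potential $\mathscr S$ on $\mathcal A^\omega$ is defined by $\mathscr S(1)=0$ and by having derivative $-2\operatorname{Re}\theta_u$ along (1) for real $u$. Let $\mathcal A_\chi$ be the set of $g$ for which $g_t=\chi_t\cdot g$ exists all along some path from $1$ to $\chi$. On this set, the continuous extension of $\mathscr S(\chi\cdot g)-\mathscr S(g)$ is
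$$\Omega(\chi,g)=-2\operatorname{Re}\int_0^1\theta_{u_t}(g_t)\,dt,\qquad u_t=\dot\chi_t\chi_t^{-1}. \tag{2}$$

**The right action.** Let $\mathcal D$ be the set of all holomorphic maps $f:\mathbb D\to G_{\mathbb C}$. Write $f=gq$ with $g\in\mathcal A$ and $q=f(0)$. Let $h$ be exterior with $h(\infty)=1$. There is a real loop $\chi$, unique up to a constant in $G$, such that
$$f\cdot h=\chi^{-1}fh\in\mathcal D$$
(see §4.1). This defines a right action on $G\backslash\mathcal D$.

We fix the constant by the infinitesimal normalisation of [B1, §3.2]. Choose a path $h_t$ of such maps from $1$ to $h$, put $u_t=h_t^{-1}\dot h_t$, and solve
$$\dot f=fu_t-\xi f,\qquad \xi=w-w^\dagger,\qquad w=(fu_tf^{-1})_{\le0}. \tag{3}$$
For $h^{-1}$ we use the reversed path. If $w_0$ is the constant term of $w$, then (3) reads
$$\dot g=-V_\xi g,\qquad \dot q=w_0^\dagger q. \tag{4}$$
Put $\mathscr S(f)=\mathscr S(g)$. Since $\theta_\xi=\operatorname{Res}\langle u_t,f^{-1}f'\rangle$, the continuous extension of $\mathscr S(f\cdot h)-\mathscr S(f)$ is
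$$\Lambda(f,h)=2\operatorname{Re}\int_0^1\operatorname{Res}\langle u_t,f_t^{-1}f_t'\rangle\,dt. \tag{5}$$
The proof uses only (2) and (5), along arbitrary paths, and no other fact about $\mathscr S$.

### 1.3 The theorem

**Theorem.** *Let $k=-2\check h-\kappa>0$.*

1. *There is a unique Borel probability measure $\nu=\nu_\kappa$ on $\mathcal A$ such that, for every contractible real loop $\chi$, we have $\nu(\mathcal A_\chi)=1$ and*
$$\int F(\chi^{-1}\cdot g)\,d\nu=\int F(g)\,e^{-k\Omega(\chi,g)}\,d\nu\qquad(F\in C_b(\mathcal A)). \tag{6}$$

2. *Let $dq$ be Haar measure on $G_{\mathbb C}$. Then $\nu_\kappa$ is the unique Borel probability measure $\nu$ on $\mathcal A$ such that, for every $h$ and every path as above,*
$$\int F(f\cdot h^{-1})\,d\nu\,dq=\int F(f)\,e^{\kappa\Lambda(f,h)}\,d\nu\,dq\qquad(F\ge0\text{ Borel}). \tag{7}$$
*The same characterisation holds on $\mathcal A$ alone, without $dq$, if $q$ is frozen at $1$ in (4) and (7) is restricted to the domains of the resulting local flows.*

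3. *Under $\nu_\kappa$, the law of $(\beta_1,\dots,\beta_N)$ is the stationary law of the linear diffusion with generator (9) below. Moreover $\int|\beta_n|^2d\nu_\kappa=dn/k$.*

For the uniqueness statements it is enough to assume (6) or (7) for the loops $e^{tu}$, with $u$ a Laurent polynomial and $t$ small. The set $L_1^\omega G$ used in [B1] contains these small real loops and consists of contractible loops. So part 1 covers that set in both directions.

### 1.4 The two corrections

First, [B1] treats $\chi\cdot g$ as defined everywhere. In $SL_2$ we have
$$\begin{pmatrix}\cos t&z\sin t\\-z^{-1}\sin t&\cos t\end{pmatrix}\begin{pmatrix}1&xz\\0&1\end{pmatrix}=\begin{pmatrix}1&x_tz\\0&1\end{pmatrix}\begin{pmatrix}\delta^{-1}&0\\-z^{-1}\sin t&\delta\end{pmatrix}, \tag{8}$$
where $\delta=\cos t-x\sin t$ and $x_t=(x\cos t+\sin t)/\delta$. So the action has poles, even for $\chi$ close to $1$. We prove that it is defined almost everywhere.

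Second, [B1] treats the right action as preserving the condition $f(0)=1$. By (4), it moves $f(0)^\dagger f(0)$, whichever $\chi$ is chosen. Omitting the term $w_0^\dagger$ makes the two parts of the theorem incompatible. With the operators as printed, the moment formula of [B1, §5.3] gives $\int|\beta_1|^2d\nu=d/(k+2\check h)$, whereas part 1 gives $d/k$. Both versions of part 2 keep this term.

## 2. Algebraic identities

In this section $u,v$ are Laurent polynomials, and operators act on smooth functions of finitely many $\beta_n$. We regard $V_u$ as a holomorphic vector field and write $\bar V_u$ for its conjugate. Holomorphic and antiholomorphic fields commute. Put
$$J_u=V_u+k\theta_u,\qquad K_u=J_u-\bar J_{u^\dagger}.$$
Then $K_u$ is complex-linear in $u$, and $K_u=V_u+\bar V_u+2k\operatorname{Re}\theta_u$ for real $u$.

A subscript $a,m$ stands for $az^m$. Write $V_a=V_{a,0}$ and $R_a=V_a-\bar V_a$. Then $V_ag=[a,g]$, and $V_{a,m}g=az^mg$ for $m\ge1$. The real fields $iR_a$ generate conjugation by $G$. Define further holomorphic fields by $Eg=zg'$ and $Y_{b,n}g=gbz^n$ for $n\geq 1$.

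The central object is the operator
$$L=\sum_{m\ge1}\bar V_{a,m}V_{a,m}+\tfrac12\bar V_aV_a-\tfrac14R_aR_a-\tfrac\ell2(E+\bar E). \tag{9}$$

Finally, for $u\in z^{-1}\mathfrak g_{\mathbb C}[z^{-1}]$, write $w=(gug^{-1})_{\le0}=\sum_{m\ge0}w_{a,-m}\,az^{-m}$ and put
$$D_u=V_w-\bar V_{w^\dagger}-\kappa\alpha_u .$$
Here $w$ is evaluated at the current point $g$ and is not differentiated.

**Lemma 1.**

- (a) $[J_u,J_v]=-J_{[u,v]}+k\operatorname{Res}\langle u',v\rangle$ and $[K_u,K_v]=-K_{[u,v]}$.
- (b) (Sugawara identity.) $\frac12V_aV_a+\sum_{m\ge1}J_{a,-m}V_{a,m}=\ell E$.
- (c) $D_uF=\sum_{m\ge0}K_{a,-m}(w_{a,-m}F)$.
- (d) For real $F$, $\;LF=-\operatorname{Re}\sum_{n\ge1}D_{b,-n}Y_{b,n}F$.

*Proof.* (a) Put $\tilde u=g^{-1}ug$. Then $V_u\tilde v=-[\tilde u_+,\tilde v]$. Since $[\tilde u_{\le0},\tilde v_{\le0}]_+=0$,
$$g^{-1}[V_u,V_v]g=[\tilde u_+,\tilde v_+]-[\tilde u_+,\tilde v]_+-[\tilde u,\tilde v_+]_+=-[\tilde u,\tilde v]_+ .$$
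Also $V_u(g'g^{-1})=g(\tilde u_+)'g^{-1}$, and therefore
$$V_u\theta_v-V_v\theta_u=\operatorname{Res}\langle\tilde u',\tilde v\rangle=\operatorname{Res}\langle u',v\rangle-\theta_{[u,v]}.$$
This proves the first relation. For real $u,v$ the central term is imaginary, so it cancels in $[K_u,K_v]$. The second relation follows by linearity.

(b) Let $A(z)=\operatorname{Ad}_{g(z)}=\sum_nA_nz^n$, so that $A^T=A^{-1}$. Summing a finite geometric series for each Taylor coefficient of $A^{-1}$ in (1) gives
$$\sum_{m\ge0}\zeta^m(V_{a,-m}g)(z)\,g(z)^{-1}=Q(z,\zeta)a,\qquad Q(z,\zeta)=\frac{z\,\big(1-A(z)A(\zeta)^{-1}\big)}{z-\zeta}. \tag{10}$$
In particular, $Q(z,0)=1-A(z)$ and $Q(z,z)a=[a,\beta(z)]$.

Let $S=\frac12V_aV_a+\sum_{m\ge1}V_{a,-m}V_{a,m}$. Its second-order part is determined by
$$S\big(g(z)\otimes g(\zeta)\big)-Sg(z)\otimes g(\zeta)-g(z)\otimes Sg(\zeta).$$
Multiply this on the right by $g(z)^{-1}\otimes g(\zeta)^{-1}$, and identify $Xa\otimes Ya$ with $XY^T$. By (10), the result is
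$$(1-A(z))(1-A(\zeta))^T+\big(Q(z,\zeta)-1+A(z)\big)+\big(Q(\zeta,z)-1+A(\zeta)\big)^T .$$
It vanishes, because $Q(z,\zeta)+Q(\zeta,z)^T=1-A(z)A(\zeta)^{-1}$. So $S$ is a vector field.

If a matrix $X$ commutes with the Casimir $aa$, then $a[a,X]=\frac12[a,[a,X]]$. Using this for $X=g$ and $X=\beta$, together with (10) at $\zeta=z$, we get
$$Sg=\tfrac12[a,[a,g]]+a\big([a,\beta]g-[a,g]\big)=\check h\,\beta g .$$
Hence $S=\check hE$. It remains to note that $\sum_{m\ge1}\theta_{a,-m}V_{a,m}g=\beta g=Eg$.

(c) The coefficients of $w$ are holomorphic in $g$, and $\theta_w=\alpha_u$. So it suffices to show that $\sum_{m\ge0}V_{a,-m}w_{a,-m}=2\check h\alpha_u$. For $u=bz^{-n}$ we have $w_{a,-m}=\langle a,A_{n-m}b\rangle$. By (10), the sum is the coefficient of $z^n$ in
$$\big\langle a,[[a,\beta],Ab]\big\rangle=2\check h\langle\beta,Ab\rangle=2\check h\langle zg^{-1}g',b\rangle .$$
This coefficient is $2\check h\alpha_u$.

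(d) By (1), $V_{a,m}=\sum_{n\ge1}\langle a,A_{n-m}b\rangle Y_{b,n}$ for $m\ge0$. So (c) and (b) give
$$\sum_{n\ge1}D_{b,-n}Y_{b,n}=\sum_{m\ge0}K_{a,-m}V_{a,m}=\ell E+\tfrac12V_aV_a-\sum_{m\ge0}\bar V_{a,m}V_{a,m}.$$
The real part of the right side is $-L$. ∎

## 3. The diffusion

With the convention $\beta_j=0$ for $j\le0$, we have
$$V_{a,m}\beta_n=[a,\beta_{n-m}]+m\,\delta_{mn}\,a\quad(m\ge0),\qquad E\beta_n=n\beta_n. \tag{11}$$
Also $4\bar VV=(V+\bar V)^2+(iV-i\bar V)^2$. So on functions of $(\beta_1,\dots,\beta_N)$, the operator $L$ has the form $X_0+\sum_{j\ge1}X_j^2$, with finitely many real *affine* vector fields $X_j$.

Thus $L$ generates a linear stochastic differential equation on $\mathfrak g_{\mathbb C}^N$. Its solution started at $x$ is $\Phi_tx+B_t$, where $\Phi_t$, $\Phi_t^{-1}$ and $B_t$ have all moments, locally uniformly in $t$. Its semigroup $P_t$ preserves the smooth functions with polynomially bounded derivatives. On these functions, Itô's formula gives $\partial_tP_t=LP_t=P_tL$.

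Let $\mu_t$ be the law of $B_t$. These laws are consistent as $N$ varies. They are invariant under conjugation by $G$, because $L$ and the starting point $0$ are.

**Lemma 2.**

- (a) $\mathbb E\|\Phi_t\|^2\le C_Ne^{-kt}$.
- (b) There is a $G$-invariant probability measure $\nu_\kappa$ on $\mathcal A$ whose marginals are the limits of $\mu_t$ in the quadratic Wasserstein distance. These marginals are stationary, and $\int|\beta_n|^2d\nu_\kappa=dn/k$.
- (c) If a probability measure $\nu$ on $\mathcal A$ satisfies $\int LF\,d\nu=0$ for all $N$ and all $F\in C_c^\infty(\mathfrak g_{\mathbb C}^N)$, then $\nu=\nu_\kappa$.

*Proof.* (a) We have $\sum_a|[a,y]|^2=2\check h|y|^2$ and $R_a|\beta_n|^2=0$. So (11) gives
$$L|\beta_n|^2=dn^2+2\check h\sum_{j<n}|\beta_j|^2-\big(kn+\check h(n-1)\big)|\beta_n|^2. \tag{12}$$
The second moments therefore solve a triangular linear system. Its eigenvalues are distinct and at most $-k$. For $\Phi_tx$ the same system holds without the term $dn^2$. This proves (a).

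(b) The second moments of $B_t$ converge to the equilibrium of (12), which is $dn/k$. The law $\mu_{t+s}$ is that of $\Phi_tX+B_t$, where $X$ is independent of $(\Phi_t,B_t)$ and has law $\mu_s$. By (a), its Wasserstein distance from $\mu_t$ is $O(e^{-kt/2})$, uniformly in $s$.

So the limits exist, and they are stationary and consistent. They define a law $\nu_\kappa$ on formal series $\beta$. For every $r<1$ the sum $\sum r^{2n}|\beta_n|^2$ has finite expectation, so $\nu_\kappa$ is carried by $\mathcal A$.

(c) Fix $F\in C_c^\infty(\mathfrak g_{\mathbb C}^N)$. The functions $P_tF$ and $LP_tF=P_tLF$ are bounded. So is
$$X_jP_tF(x)=\mathbb E\big[dF(\Phi_tx+B_t)\,\Phi_tX_j(x)\big],$$
because the integrand vanishes unless $|x|\le\|\Phi_t^{-1}\|(C+|B_t|)$.

Let $\rho_R(x)=\rho(x/R)$, where $\rho\in C_c^\infty$ equals 1 near 0. Since the fields are affine, $X_j\rho_R$ and $L\rho_R$ tend boundedly to 0 as $R\to\infty$. Applying the hypothesis to $\rho_RP_tF$ therefore gives $\int LP_tF\,d\nu=0$. Hence $\int F\,d\nu=\int P_tF\,d\nu$ for all $t$. By (a) and (b), $P_tF\to\int F\,d\nu_\kappa$ pointwise. ∎

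This defines $\nu_\kappa$ and proves part 3.

## 4. Covariance and integration by parts

### 4.1 The flows

For $r<1$, let $\mathcal H_r$ be the Hilbert space of series $\beta$ with $\|\beta\|_r^2=\sum r^{2n}|\beta_n|^2<\infty$. It contains $\mathcal A$. Let $W_r$ be the Sobolev algebra of matrix functions on $|z|=r$ with one derivative in $L^2$.

Picard iteration for $zg'=\beta g$ along rays shows that $\beta\mapsto g^{\pm1}$ is holomorphic from $\mathcal H_r$ to $W_r$ and bounded on bounded sets. Conversely, a bound on $\|g\|_{W_r}$ gives a bound on $\|\beta\|_r$, because $g^{-1}$ is a polynomial in $g$.

Call a map on $\mathcal H_r$ or $\mathcal H_r\times G_{\mathbb C}$ *tame* if it is smooth and it and all its derivatives are bounded on bounded sets. A *test function* is a tame function with bounded support. For $r$ close enough to 1, Cauchy's estimates show that the fields (1) and (4) and the integrands in (2) and (5) are tame. Uniformly on bounded sets, they depend continuously on $u\in W_r$.

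A solution of $\dot g=V_{u_t}g$ has the form $\chi_tg_0h_t^{-1}$, where $\dot h=(g^{-1}u_tg)_{\le0}\,h$. A solution of (3) has the form $\chi_t^{-1}f_0h_t$, where $\dot\chi=\chi\xi$. These formulas continue the solutions holomorphically to $\mathbb D$. So the local flows preserve $\mathcal A$ and $\mathcal D$, and they realise the two actions.

Conversely, each solution continues for as long as the defining factorisation exists. To pass a time $T$, solve the equation near $T$ starting from the factorisation at $T$. By uniqueness of the factorisation, the new solution agrees with the old one. In the case of (3) it agrees up to a constant left factor in $G$, which is a symmetry of the equation.

For the right action the factorisation always exists. We use two classical facts [PS, Chapter 8]. Every smooth map from a circle to $G_{\mathbb C}$ can be written as $\gamma_-\lambda\gamma_+$, and also as $\chi\gamma_+$. Here $\gamma_+$ and $\gamma_-$ extend holomorphically inside and outside the circle, $\lambda$ is a homomorphism, and $\chi$ is $G$-valued.

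Apply the first fact to $fh$ on $|z|=r$. The factor $\gamma_+=(\gamma_-\lambda)^{-1}fh$ extends to $\mathbb D$. Apply the second fact to $\gamma_-\lambda$ on $|z|=1$. This gives $\chi^{-1}fh\in\mathcal D$. By Schwarz reflection, $\chi$ is analytic and is unique up to a constant. Hence the flow (3) is complete on $\mathcal D$.

### 4.2 Infinitesimal covariance

The next lemma is the usual transport formula.

**Lemma 3.** *Let $\mu$ be a Borel measure on $\mathcal H_r$ or $\mathcal H_r\times G_{\mathbb C}$ that is finite on bounded sets. Let $Z_t$ be a tame real vector field and $\phi_t$ a tame real function, both piecewise smooth in $t\in[0,1]$. Let $O$ and $O'$ be the domain and range of the time-one map $x_0\mapsto x_1$ of $Z_t$. If $\int(Z_t+\phi_t)F\,d\mu=0$ for all $t$ and all test functions $F$, then*
$$\int_OF(x_1)\exp\Big(\int_0^1\phi_t(x_t)\,dt\Big)d\mu(x_0)=\int_{O'}F\,d\mu\qquad(F\ge0\text{ Borel}). \tag{13}$$
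*Conversely, suppose $Z,\phi$ do not depend on $t$ and (13) holds for $(\varepsilon Z,\varepsilon\phi)$ for all small $\varepsilon$. Then $\int(Z+\phi)F\,d\mu=0$ for all test functions $F$.*

*Proof.* By Gronwall's lemma, each point of $O'$ is the centre of a ball whose backward trajectories exist and stay in a bounded set. By separability, it suffices to prove (13) for test functions $F$ supported in a smaller concentric ball.

Put $F_t(x_t)=F(x_1)\exp\int_t^1\phi_s(x_s)\,ds$ along these trajectories, and $F_t=0$ elsewhere. These are test functions, with bounds uniform in $t$, and $\partial_tF_t=-(Z_t+\phi_t)F_t$. So $\int F_t\,d\mu$ is constant, which is (13).

For the converse, differentiate at $\varepsilon=0$. For a test function and small $\varepsilon$, everything takes place in one bounded set, so dominated convergence applies. ∎

Consider the following conditions on a probability measure $\nu$ on $\mathcal A$. Each is required for all $r<1$ and all test functions $F$ on $\mathcal H_r$.

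- **(I)** $\int K_uF\,d\nu=0$ for all $u\in\mathfrak g_{\mathbb C}[z,z^{-1}]$.
- **(II)** $\int D_uF\,d\nu=0$ for all $u\in z^{-1}\mathfrak g_{\mathbb C}[z^{-1}]$.

By continuity, both conditions extend to analytic $u$ when $r$ is close enough to 1.

**Lemma 4.** *We have* (6) ⇒ (I) ⇒ (II) ⇔ (7), *for either version of* (7).

*Proof.* The first implication follows from Lemma 3 and complex linearity. The second is Lemma 1(c), since $w_{a,-m}F$ is a test function.

When $q$ is frozen at 1, the operator $Z+\phi$ associated with (4), (5) and (7) is $-(D_u+\bar D_u)$. Since $D_u$ is complex-linear in $u$, Lemma 3 shows that this version of (7) is equivalent to (II).

On $\mathcal D$ the operator is $-(D_v+\bar D_v)$, with $v=quq^{-1}$, plus the field $\dot q=w_0^\dagger q$. In a right-invariant holomorphic frame, this last field has coefficients antiholomorphic in $q$. So it has zero divergence with respect to $dq$. By Lemma 3, (7) is therefore equivalent to
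$$\iint(D_v+\bar D_v)F\,d\nu\,dq=0$$
for all $u$ and all test functions $F(g,q)$. This follows from (II) by Fubini's theorem. Conversely, take $F(g)\psi(q)$ and let $\psi$ concentrate at $q=1$ to recover (II). ∎

## 5. Uniqueness

**Proposition 5.** *If $\nu$ satisfies* (II), *then $\nu=\nu_\kappa$.*

*Proof.* Let $F\in C_c^\infty(\mathfrak g_{\mathbb C}^N)$ be real. The functions $Y_{b,n}F$ lie in the same space and vanish for $n>N$. Put $\rho_R=\rho(\|g\|_{W_r}^2/R)$, where $\rho\in C_c^\infty(\mathbb R)$ equals 1 on $[0,1]$.

Apply (II) with $u=bz^{-n}$ to the test function $\rho_RY_{b,n}F$. Sum over $b$ and $n$, and take real parts. Lemma 1(d) gives
$$\int\rho_R\,LF\,d\nu=\operatorname{Re}\sum_{b,\;n\le N}\int(Y_{b,n}F)\,(V_w-\bar V_{w^\dagger})\rho_R\,d\nu,\qquad w=(gbz^{-n}g^{-1})_{\le0}.$$

For $v=w$ or $v=w^\dagger$, the Laurent polynomials $v$ and $(g^{-1}vg)_{\le0}$ depend only on $\beta_1,\dots,\beta_N$. They are therefore bounded on the support of $F$. By the second form of (1), $\|V_vg\|_{W_r}\le C\|g\|_{W_r}$ there.

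The right side is thus $O\big(\nu(\|g\|_{W_r}^2\ge R)\big)$, which tends to 0. Since $LF$ is bounded, $\int LF\,d\nu=0$. Now apply Lemma 2(c). ∎

Together with Lemma 4, this proves both uniqueness statements. No moment assumption on $\nu$ was used.

## 6. Existence

### 6.1 Integration by parts

**Proposition 6.** *The measure $\nu_\kappa$ satisfies* (I).

*Proof.* Write $K_b=K_{b,-1}=J_{b,-1}-\bar V_{b,1}$. As in the Ornstein–Uhlenbeck proof of Gaussian integration by parts, we commute $K_b$ through the semigroup.

*Step 1: a commutator.* Write $[a,b]=s_{abc}\,c$. The constants $s_{abc}$ are imaginary and totally antisymmetric. By Lemma 1(a) and homogeneity,
$$[J_{a,m},J_{b,n}]=-s_{abc}J_{c,m+n}+km\,\delta_{ab}\delta_{m,-n},$$
$$[\bar V_{a,m},\bar V_{b,n}]=s_{abc}\bar V_{c,m+n},\qquad [E,J_{b,n}]=-nJ_{b,n}.$$
Let $L^0=L+\frac14R_aR_a$. Then
$$[L^0,J_{b,-1}]=-\sum_{m\ge1}s_{abc}\bar V_{a,m}V_{c,m-1}-\tfrac12s_{abc}J_{c,-1}\bar V_a+k\bar V_{b,1}-\tfrac\ell2J_{b,-1},$$
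$$[L^0,\bar V_{b,1}]=-\sum_{m\ge2}s_{abc}\bar V_{a,m}V_{c,m-1}-\tfrac12s_{abc}\bar V_{a,1}V_c+\tfrac\ell2\bar V_{b,1}.$$
Moreover $\bar V_{a,1}V_c=(R_c+\bar V_c)\bar V_{a,1}$, so the Casimir relation gives
$$s_{abc}\bar V_{a,1}V_c=s_{abc}R_c\bar V_{a,1}-s_{abc}\bar V_{c,1}\bar V_a-2\check h\bar V_{b,1}.$$
Subtracting the two commutators and using $\ell=k+\check h$, we obtain
$$[L^0,K_b]=-\tfrac12s_{abc}K_c\bar V_a-\tfrac\ell2K_b-\tfrac12s_{abc}R_c\bar V_{a,1}. \tag{14}$$
We also have $[R_a,K_b]=-s_{abc}K_c$.

*Step 2: an intertwining relation.* Add a variable $y=y_b\,b\in\mathfrak g_{\mathbb C}$ that follows the homogeneous equation for $\beta_1$. That is, extend the holomorphic fields by
$$V_ay=[a,y],\qquad Ey=y,\qquad V_{a,m}y=0\quad(m\ge1).$$
Denote the extended operators by a tilde. The new variable evolves as $y\mapsto M_ty$, where $M_t$ is the first diagonal block of $\Phi_t$.

For $H=H_b(\beta)\,y_b$, put $TH=K_bH_b$. The Leibniz rule gives
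$$(\tilde L^0H)_c=(L^0-\tfrac\ell2)H_c-\tfrac12s_{abc}\bar V_aH_b,\qquad(\tilde R_aH)_c=R_aH_c-s_{abc}H_b .$$
Comparing with Step 1, we find $R_aT=T\tilde R_a$ and
$$LTH-T\tilde LH=-\tfrac12s_{abc}R_c\bar V_{a,1}H_b. \tag{15}$$
The right side has zero integral against every $\mu_t$, because $\mu_t$ is $G$-invariant.

*Step 3: the limit $t\to\infty$.* Take $H_b\in C_c^\infty(\mathfrak g_{\mathbb C}^N)$ and let $H^t=\tilde P_tH$. Explicitly,
$$H^t_c(x)=\mathbb E\big[H_b(\Phi_tx+B_t)\,\langle b,M_tc\rangle\big].$$
By (15), $\int TH^{t-\tau}\,d\mu_\tau$ does not depend on $\tau\in[0,t]$. At $\beta=0$, both $V_{c,-1}$ and $\theta_{c,-1}$ vanish. Therefore
$$\int TH\,d\mu_t=(TH^t)(0)=-(\bar V_{c,1}H^t_c)(0)=O\big(\mathbb E\|\Phi_t\|^2\big)=O(e^{-kt}). \tag{16}$$

By (1), $V_{b,-1}\beta=z^{-1}\big([b,\beta]+gbg^{-1}-b\big)$. Hence
$$V_{b,-1}\beta_n=\tfrac n{n+1}[b,\beta_{n+1}]+\text{a polynomial in }\beta_1,\dots,\beta_n. \tag{17}$$
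In particular $|TH|\le C(1+|\beta_{N+1}|)$. Lemma 2(b) lets us pass to the limit in (16). We conclude that $\int K_bF\,d\nu_\kappa=0$ for each $b$ and each $F\in C_c^\infty(\mathfrak g_{\mathbb C}^N)$.

*Step 4: all test functions and all $u$.* Let $F$ be a test function on $\mathcal H_r$, and let $\pi_N$ be truncation to $N$ coefficients. Then $K_b(F\circ\pi_N)\to K_bF$ pointwise. By (17) and tameness, these functions are bounded by $C(1+\|\beta\|_r)$, uniformly in $N$. This bound is integrable, so (I) holds for $u\in z^{-1}\mathfrak g_{\mathbb C}$.

Complex conjugation gives (I) for $u\in z\mathfrak g_{\mathbb C}$. These two spaces generate the Lie algebra $\mathfrak g_{\mathbb C}[z,z^{-1}]$. Since each $K_u$ preserves test functions, Lemma 1(a) finishes the proof. ∎

By Lemma 4, part 2 of the theorem is now proved.

### 6.2 The left action is defined almost everywhere

Write $\nu=\nu_\kappa$. The set $\mathcal A_\chi$ is a union of open flow domains, and countably many of them cover it. The loop $\chi$ maps it bijectively onto $\mathcal A_{\chi^{-1}}$. So Proposition 6 and Lemma 3 give
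$$\int_{\mathcal A_\chi}F(\chi\cdot g)\,e^{-k\Omega(\chi,g)}\,d\nu=\int_{\mathcal A_{\chi^{-1}}}F\,d\nu\qquad(F\ge0). \tag{18}$$
To prove part 1, it remains to show that
$$\Gamma=\{\chi:\nu(\mathcal A_\chi)=1\}$$
contains all contractible real loops.

*Products and limits.* By (18), preimages of null sets are null. Concatenating paths then shows that $\Gamma$ is closed under products.

Suppose that $\chi_n\in\Gamma$ and $\chi_n\to\chi$ uniformly on an annulus. Write $\chi=\chi_ne^{u_n}$ with $u_n\to0$. For each $g$ and all large $n$, the path $e^{tu_n}\cdot g$ exists for $0\le t\le1$. By (18), for almost every $g$ its endpoint lies in $\mathcal A_{\chi_n}$ whenever the path exists. Hence $\chi\in\Gamma$.

By the Lie product and commutator formulas, the set
$$\mathfrak l=\{u\text{ real}: e^{tu}\in\Gamma\text{ for all }t\in\mathbb R\}$$
is therefore a Lie algebra, closed under uniform limits on annuli. It contains the constants $\mathfrak g$, which act by conjugation.

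*One more generator.* Let $e$ be a highest root vector with $|e|=1$. Put
$$\eta=ez-e^\dagger z^{-1},\qquad x=\langle e^\dagger,\beta_1\rangle .$$
The eigenspaces $\mathfrak g_j$ of $\operatorname{ad}[e,e^\dagger]$ have $|j|\le2$, and $\mathfrak g_2=\mathbb Ce$. Give $\mathfrak g_jz^n$ the weight $2n-j$. Terms of positive weight have $n\ge0$. The only terms with $n\ge1$ and nonpositive weight are the multiples of $ez$.

Near $z=0$ we can therefore write $g=\exp(y)\exp(xez)$, where $y$ has only terms of positive weight. Since $\eta$ has weight 0, the same is true of $\operatorname{Ad}_{\exp(t\eta)}y$. Apply (8) in the root $SL_2$, and call its last factor $h_t$. Then
$$\exp(t\eta)\,g\,h_t^{-1}=\exp\big(\operatorname{Ad}_{\exp(t\eta)}y\big)\exp(x_tez)$$
is holomorphic at 0. After normalising by a constant, we see that $\exp(t\eta)\cdot g$ exists whenever $\cos t\ne x\sin t$.

By $G$-invariance, the law of $x$ is invariant under multiplication by unit complex numbers. So $x\notin\mathbb R\setminus\{0\}$ almost surely. Hence $\exp(t\eta)\in\Gamma$ for $|t|<\pi/2$, and therefore $\eta\in\mathfrak l$.

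*Conclusion.* The complexification of $\mathfrak l$ contains $\mathfrak g_{\mathbb C}$ and $\eta$. Bracketing with $[e,e^\dagger]$ shows that it contains $ez$ and $e^\dagger z^{-1}$. By simplicity, it contains $\mathfrak g_{\mathbb C}[z,z^{-1}]$. Taking limits, $\mathfrak l$ contains every real loop in $\mathfrak g_{\mathbb C}$.

Finally, every contractible real loop is a finite product of exponentials of real loops. To see this, write it as a product of exponentials of continuous $\mathfrak g$-valued maps, and approximate these maps by trigonometric polynomials. The remaining factor is analytic and close to 1, so it has an analytic logarithm.

Thus $\Gamma$ contains every contractible real loop, and (18) becomes (6). The theorem is proved. ∎

**Remark.** Under $\exp(t\eta)$, the coordinate $x$ moves to $x_t$, which is a rotation of the Riemann sphere. Since $\theta_\eta=-x$, formula (2) gives $e^{\Omega}=(1+|x_t|^2)/(1+|x|^2)$. So $(1+|x|^2)^k$ times the law of $x$ is invariant under all rotations of the sphere. It follows that $x$ has density
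$$\frac{k+1}{\pi}\,(1+|x|^2)^{-k-2}.$$
In particular $\int|x|^{2p}\,d\nu_\kappa=\infty$ for $p\ge k+1$. The uniqueness argument of [B1] requires all moments to be finite, so it does not apply to this measure.
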